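\documentclass[a4paper,twoside,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\er}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\WW}{\mathbb W}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ll}{\mathcal L}
\newcommand{\nd}{n_{\mathcal D}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}_u}
\newcommand{\hyp}{({\it H})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{Time reversal for Lagrangian stochastic models\\ with specular reflection}
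\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Bossy and Jabir on the
conditional McKean Lagrangian model with specular reflection in a smooth bounded
domain: existence and uniqueness in law, weighted Sobolev regularity of the
densities, and existence of a trace satisfying the mean no-permeability condition.
Once the Brownian path is frozen, the confined Langevin process is a billiard, and
a counting argument shows that it is well defined and reversible. The bounds and
the regularity of the densities follow from this reversibility, and the nonlinear
equation is then solved by one contraction. No result on partial differential
equations or on the passage times of the integrated Brownian motion is used.
\end{abstract}

\section{Introduction}

Given $T>0$, $\sigma>0$ and a bounded open domain $\Dd\subset\er^d$ with outward
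unit normal $\nd$, we consider a particle in $\overline\Dd$ whose position and
velocity satisfy, for $0\le t\le T$,
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&X_t=X_0+\int_0^tU_s\,ds,\\
&U_t=U_0+\int_0^tB[X_s;\rho(s)]\,ds+\sigma W_t
-2\sum_{0<s\le t}(U_{s^-}\cdot\nd(X_s))\,\nd(X_s)\ind_{\{X_s\in\partial\Dd\}},\\
&(X_t,U_t)\text{ has density }\rho(t).
\end{aligned}
\right.
\end{equation}
Here $W$ is a Brownian motion in $\er^d$ and, for a given function
$b:\er^d\to\er^d$,
\[
B[x;\psi]=\frac{\int_{\er^d}b(v)\psi(x,v)\,dv}{\int_{\er^d}\psi(x,v)\,dv},
\]
with the value $0$ when the denominator vanishes. The drift is thus
$\EE[b(U_t)\,|\,X_t]$, and the sum replaces the velocity $u$ by
$J_xu:=u-2(u\cdot\nd(x))\nd(x)$ each time the particle hits the wall at a point
$x$.

Such equations come from the simulation of turbulent flows, where the mean
velocity has to be tangent to the wall. To express this, one needs boundary values
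of $\rho$. Set
\[
E=\Dd\times\er^d,\qquad Q_t=(0,t)\times E,\qquad
\Sigma_t=(0,t)\times\partial\Dd\times\er^d,\qquad
d\lambda=dt\otimes d\sigma_{\partial\Dd}\otimes du,
\]
where $\sigma_{\partial\Dd}$ is the surface measure. For a drift $\beta(t,x)$, set
$\Ll_\beta=\partial_t+u\cdot\nabla_x+\beta\cdot\nabla_u+\frac{\sigma^2}{2}\triangle_u$.

\begin{definition}[{\cite[Definition 1.1]{BJ15}}]\label{def:trace}
Let $\rho$ be the family of densities of a solution to \eqref{eq:main}, and let
$\beta(t,x)=B[x;\rho(t)]$ be its drift. A function $\gamma(\rho)\ge0$ on
$\Sigma_T$ is a trace of $\rho$ if, for every $t\in(0,T]$ and
$f\in\Cc^\infty_c([0,T]\times\overline E)$,
\begin{equation}\label{eq:green}
\int_{\Sigma_t}(u\cdot\nd)\,\gamma(\rho)f\,d\lambda
=\int_Ef(0)\rho(0)-\int_Ef(t)\rho(t)+\int_{Q_t}\rho\,\Ll_\beta f,
\end{equation}
and if, for almost every $(t,x)\in(0,T)\times\partial\Dd$,
\begin{equation}\label{eq:tracecond}
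\int_{\er^d}|u\cdot\nd(x)|\,\gamma(\rho)(t,x,u)\,du<+\infty,\qquad
\int_{\er^d}\gamma(\rho)(t,x,u)\,du>0.
\end{equation}
\end{definition}

The mean no-permeability condition then reads
\begin{equation}\label{eq:noperm}
\frac{\int_{\er^d}(u\cdot\nd(x))\,\gamma(\rho)(t,x,u)\,du}
{\int_{\er^d}\gamma(\rho)(t,x,u)\,du}=0
\quad\text{for a.e. }(t,x)\in(0,T)\times\partial\Dd .
\end{equation}

The model was studied in the whole space by Bossy, Jabir and Talay \cite{BJT11},
and then by Bossy and Jabir in a half-space \cite{BJ11} and in a bounded domain
\cite{BJ15}. The proof in \cite{BJ15} has three parts. The process without drift
is built by straightening the boundary and using the results of McKean and Lachal
on the zeros of the integrated Brownian motion; its semigroup is studied through
hypoelliptic regularity and barrier functions. The nonlinear Vlasov--Fokker--Planck
equation is solved separately, with a comparison principle and two nested
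iterations. The two objects are finally identified through mild equations. We know
of no other proof of the whole statement. The analytic part relies on a trace lemma
of Carrillo \cite[Lemma 2.3]{Carrillo}, whose proof was later found to be
incomplete (see the account in Valentini \cite{Valentini}), and Niebel and
Valentini \cite{NV} have shown that the corresponding general $L^2$ trace estimate
fails in bounded domains when velocities are unbounded. This is a further reason to
look for a direct argument.

Our approach works with the process alone and rests on one symmetry: under the
product of the Lebesgue and Wiener measures, the process without drift is invariant
by time reversal. Several of the ideas are borrowed. Collisions are controlled by
the boundary flux, as in the classical construction of billiard flows for almost
every initial state (Marchioro {\it et al.} \cite{MPPP}, Cornfeld {\it et al.}
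\cite[Chapter 6]{CFS}); we apply this for each Brownian path. The gradient estimate
uses the forward--backward decomposition of Lyons and Zheng \cite{LZ} (see also
\cite{FPS}), and the use of time reversal to differentiate marginal densities goes
back to F\"ollmer \cite{Follmer}. The form of the Maxwellian bounds, their role in
the fixed point, and the observation that reflections do not change the law of the
speed come from \cite{BJ15}. The multiplier $u\cdot\nd$ is standard in kinetic
trace theory (see Mischler \cite{Mischler}). Lastly, fixed points based on
Girsanov's theorem and Pinsker's inequality appear in Lacker \cite{Lacker}; for
their combination with the chain rule to treat conditional expectations, see Arnese
\cite[Appendix A]{Arnese} and also Conforti, Lacker and Pal \cite{CLP}.

\subsection{Main result}

We denote by \hyp\ the hypotheses of \cite{BJ15}, which are the following.
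\begin{description}
\item[({\it H}$_{Langevin}$)] The boundary $\partial\Dd$ is a compact $\Cc^3$
hypersurface. The law $\mu_0$ of $(X_0,U_0)$ is carried by $E$ and has a finite
second moment.
\item[({\it H}$_{MVFP}$)] The function $b$ is bounded and measurable. For some
$\alpha>d\vee2$ and $\omega(u):=(1+|u|^2)^{\alpha/2}$, the law $\mu_0$ has a
density $\rho_0\in L^2(\omega,E)$, and there are measurable functions
$\underline P_0,\overline P_0:\er^+\to\er^+$ with
\[
0<\underline P_0(|u|)\le\rho_0(x,u)\le\overline P_0(|u|)\ \text{ a.e. on }E,\qquad
\int_{\er^d}(1+|u|)\,\omega(u)\overline P_0^2(|u|)\,du<+\infty .
\]
\end{description}
Here $L^2(\omega,A)=\{\psi:\sqrt\omega\,\psi\in L^2(A)\}$. We also set
\[
V_1(\omega,Q_T)=\big\{\psi\in\Cc([0,T];L^2(\omega,E)):\
|\nabla_u\psi|\in L^2(\omega,Q_T)\big\}.
\]
A solution in law is a probability on
$\Cc([0,T];\overline\Dd)\times\mathbb D([0,T];\er^d)$ under which the canonical
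process has initial law $\mu_0$ and satisfies \eqref{eq:main} for some $W$. As
usual, $W$ is a Brownian motion in a filtration to which the process is adapted. We
write $\Pi_\omega$ for the set of probabilities on this space whose time marginals
all have a density in $L^2(\omega,E)$.

\begin{theorem}\label{thm:main}
Assume \hyp. Equation \eqref{eq:main} has exactly one solution in law, and this
solution belongs to $\Pi_\omega$. Its family of densities $\rho$ lies in
$V_1(\omega,Q_T)$ and has a trace in the sense of Definition \ref{def:trace}. This
trace satisfies $\gamma(\rho)(t,x,u)=\gamma(\rho)(t,x,J_xu)$ and
\eqref{eq:noperm}.
\end{theorem}

This is \cite[Theorem 1.2]{BJ15}, except that uniqueness is not restricted to
$\Pi_\omega$. In Section \ref{sec:linear} we construct and reverse the process
without drift. We do so for almost every initial state only (and not for every one,
as in the auxiliary \cite[Theorem 2.1]{BJ15}), which suffices since $\mu_0$ has a
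density. In Section \ref{sec:drift} we prove the assertions of the theorem for an
arbitrary given bounded drift $\beta(t,x)$. In Section \ref{sec:nonlinear} we
determine $\beta$. Beyond standard stochastic calculus and real analysis, we use
only the three textbook facts stated in the Appendix.

\subsection{Notation}

For $z=(x,u)$ we write $z^*=(x,-u)$. The parts of $\Sigma_T$ where $u\cdot\nd(x)$
is positive, negative and zero are denoted by $\Sigma_T^+$, $\Sigma_T^-$ and
$\Sigma_T^0$. We equip
$\partial Q_T=(\{0,T\}\times\overline E)\cup\Sigma_T$ with the flux measure
\[
d\nu=dz\ \text{ on }\{0\}\times\overline E\text{ and on }\{T\}\times\overline E,
\qquad d\nu=|u\cdot\nd|\,d\lambda\ \text{ on }\Sigma_T .
\]
The involution $J(t,x,u)=(t,x,J_xu)$ of $\Sigma_T$ exchanges $\Sigma_T^+$ and
$\Sigma_T^-$, and preserves $\lambda$ and $\nu$.

Let $\WW$ be the Wiener measure on
$\Cc_0=\{w\in\Cc([0,T];\er^d):w_0=0\}$. On $\Omega=E\times\Cc_0$ we set
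$W_t(z,w)=w_t$ and
\[
\MM=dz\otimes\WW,\qquad \PP=\rho_0(z)\,dz\otimes\WW .
\]
These two measures have the same null sets. Stochastic integrals are taken under
$\PP$, in the augmented filtration generated by $z$ and $W$. We write
$\EE_z[G]=\int G(z,w)\,\WW(dw)$ for the conditional expectation given $z$, and
statements involving $\EE_z$ hold for a.e.\ $z$. Families of densities are always
taken jointly measurable in $(t,z)$. The letter $C$ stands for finite constants
that depend only on the data and on the exponents at hand.

\section{Preliminaries: time reversal of the confined Langevin process}
\label{sec:linear}

In this section the drift is zero. For $(z,w)\in\Omega$ we define a path
$\xi_t=(X_t,U_t)$ by induction, from $\tau_0=0$ and $\xi_0=z$. After time $\tau_k$
the motion is free, that is,
\[
\dot X_t=U_t,\qquad U_t=U_{\tau_k}+\sigma(w_t-w_{\tau_k}),
\]
until the first time $\tau_{k+1}\in(\tau_k,T]$ at which $X$ is on $\partial\Dd$. If
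there is no such time, we set $\tau_j=+\infty$ for all $j>k$. If this collision is
tangential or occurs at time $T$, the construction is abandoned. Otherwise the
velocity is reflected; it then points strictly inward, and the induction goes on.
Let $\zeta$ be the time of abandonment if there is one, and $\zeta=\lim_k\tau_k$ if
not. These objects are Borel functions of $(z,w)$, the $\tau_k$ and $\zeta$ are
stopping times, and $\xi$ is adapted. On
\[
\Omega_0=\{\zeta=+\infty\}
\]
the path is defined on $[0,T]$ and has finitely many collisions, all transversal
and all in $(0,T)$.

For $(z,w)\in\Omega_0$, put $\widehat w_t=w_T-w_{T-t}$. The right-continuous
version of $t\mapsto\xi^*_{T-t}$ moves freely with the noise $\widehat w$ between
collisions. It also obeys the reflection rule, because $J_x$ is a linear
involution. Hence
\[
R(z,w):=(\xi_T^*(z,w),\widehat w)
\]
is an involution of $\Omega_0$, and $\xi_t\circ R=\xi^*_{T-t}$ outside collision
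times.

\subsection{Construction and reversibility}

\begin{proposition}\label{prop:reversal}
The following properties hold.
\begin{itemize}
\item[$(i)$] $\MM(\Omega\setminus\Omega_0)=0$.
\item[$(ii)$] Under $\PP$, there is a Brownian motion $W'$ independent of $\xi_0$
such that $|U_t|=|U_0+\sigma W'_t|$ on $[0,T]$.
\item[$(iii)$] The map $R$ preserves $\MM$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1. Free flights preserve $\nu$.} In Steps 1 and 2, $w$ is fixed. The free
trajectories in the whole space are the curves $t\mapsto(t,F_t(a,v))$, where
\[
F_t(a,v)=\Big(a+tv+\sigma\int_0^tw_s\,ds,\ v+\sigma w_t\Big),\qquad
(a,v)\in\er^{2d}.
\]
Exactly one of them passes through each point of $[0,T]\times\er^{2d}$. For every
Borel set $A\subset\partial Q_T$,
\begin{equation}\label{eq:count}
\nu(A)=\int_{\er^{2d}}\#\{t\in[0,T]:(t,F_t(a,v))\in A\}\,da\,dv .
\end{equation}
For $A\subset\{0,T\}\times\overline E$, this holds because $F_t$ preserves the
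Lebesgue measure. For $A\subset\Sigma_T$, fix $v$ and consider the $\Cc^1$ map
$(t,x)\mapsto a=x-tv-\sigma\int_0^tw_s\,ds$ from $(0,T)\times\partial\Dd$ to
$\er^d$. Its Jacobian is $|(v+\sigma w_t)\cdot\nd(x)|$. We apply the area formula
(A1) to the set $\{(t,x):(t,x,v+\sigma w_t)\in A\}$ and integrate in $v$, which
gives \eqref{eq:count}.

Call a free trajectory {\it bad} if it meets the $\nu$-null set
$\Sigma_T^0\cup(\{0,T\}\times\partial\Dd\times\er^d)$, and call a point of
$\partial Q_T$ bad if it lies on a bad trajectory. By \eqref{eq:count}, the bad
trajectories correspond to a null set of $(a,v)$. By \eqref{eq:count} again, the
bad points form a $\nu$-null set.

Any other trajectory meets the wall transversally, hence finitely many times. It
stays in $\Dd$ during finitely many time intervals, each of which begins at a point
of $\Gamma^-:=(\{0\}\times E)\cup\Sigma_T^-$ and ends at a point of
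$\Gamma^+:=(\{T\}\times E)\cup\Sigma_T^+$. Let $S$ send the beginning of each
interval to its end. Once the bad points are removed, $S$ is a bimeasurable
bijection from $\Gamma^-$ to $\Gamma^+$. A free trajectory meets $A$ and $S(A)$ the
same number of times, so $S$ preserves $\nu$ by \eqref{eq:count}.

\medskip\noindent
{\bf Step 2. Counting the collisions.} The map $JS$, defined on
$S^{-1}(\Sigma_T^+)$, is injective and sends each Borel set to a set of the same
$\nu$-measure. Therefore, for a.e.\ $z$, no iterate $(JS)^k(0,z)$ is bad. For such
$z$ the construction is never abandoned, and
\[
(\tau_k,\xi_{\tau_k})=(JS)^k(0,z)\ \text{ if }\tau_k<T,\qquad
(T,\xi_T)=S(JS)^k(0,z)\ \text{ if }\tau_k<T<\tau_{k+1}.
\]
Since $JS$ is injective and takes no value in $\{0\}\times E$, the images of
$\{0\}\times E$ by the partial maps $(JS)^k$, $k\ge0$, are pairwise disjoint. So
are their images by $S$. Summing over $k$, we obtain for every $r>0$ and every
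Borel $g\ge0$
\begin{align}
\int_E\#\{k\ge1:\tau_k<T,\ |U_{\tau_k}|\le r\}\,dz
&\le\nu(\Sigma_T^-\cap\{|u|\le r\})<+\infty,\label{eq:flux}\\
\int_E\ind_{\Omega_0}(z,w)\,g(\xi_T(z,w))\,dz&\le\int_Eg(z)\,dz.\label{eq:sub}
\end{align}

\medskip\noindent
{\bf Step 3. The speed.} Let $O_t=J_{X_{\tau_1}}\cdots J_{X_{\tau_k}}$ when
$\tau_k\le t<\tau_{k+1}$ and $t<\zeta$, and let $O_t$ be the identity matrix when
$t<\tau_1$ or $t\ge\zeta$. These matrices are orthogonal. By L\'evy's
characterization, $W'_t=\int_0^tO_s\,dW_s$ is a Brownian motion of the filtration,
and so it is independent of $\xi_0$. Since $J_x^2$ is the identity, $O_tU_t$ does
not jump at collisions. Hence $O_tU_t=U_0+\sigma W'_t$ for $t<\zeta$, and the speed
is a.s.\ bounded before $\zeta$. On the other hand, by Step 2 and Fubini's theorem,
a.s.\ the construction is not abandoned and, for every integer $r$, only finitely
many collisions have speed at most $r$. This proves $(i)$ and $(ii)$.

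\medskip\noindent
{\bf Step 4. Reversal.} The maps $z\mapsto z^*$ and $w\mapsto\widehat w$ preserve
$dz$ and $\WW$. Let $A\subset\Omega_0$ be a Borel set. We take
$g(z)=\ind_A(z^*,\widehat w)$ in \eqref{eq:sub} and integrate in $w$, which gives
$\MM(R^{-1}A)\le\MM(A)$. As $R$ is an involution, the same inequality for the set
$R^{-1}A$ reads $\MM(A)\le\MM(R^{-1}A)$. This proves $(iii)$.
\end{proof}

Since $T$ is arbitrary, we may also reverse time on any interval $[0,t]$. Composing
this reversal with $z\mapsto z^*$ and with the reversal of $w$ alone, we see that
\begin{equation}\label{eq:liouville}
\Theta_t(z,w):=(\xi_t(z,w),w)\quad\text{is invertible up to null sets and
preserves }\MM .
\end{equation}
In particular $\xi_t$ has a density under $\PP$, and a fixed time $t$ is a.s.\ not
a collision time.

\subsection{On the reversal of stochastic integrals}

For a bounded Borel field $\phi:[0,T]\times\overline E\to\er^d$, we set
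\[
I(\phi)=\int_0^T\phi(t,\xi_t)\cdot dW_t,\qquad
\widehat\phi(t,z)=\phi(T-t,z^*).
\]

\begin{lemma}\label{lem:fb}
If $\phi\in\Cc_c^\infty(Q_T;\er^d)$, or if $\phi$ is bounded, Borel and independent
of $u$, then a.e.\ on $\Omega$
\begin{equation}\label{eq:fb}
I(\widehat\phi)\circ R-I(\phi)=\sigma\int_0^T\dv\phi(t,\xi_t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\phi$ is smooth and bounded, and vanishes for $x$ near
$\partial\Dd$. Then $Y_t=\phi(t,\xi_t)$ is a continuous semimartingale. By It\^o's
formula, the right-hand side of \eqref{eq:fb} equals
$\sum_i\langle Y^i,W^i\rangle_T$. Let $t_j=jT/n$ and
$\Delta_jW=W_{t_{j+1}}-W_{t_j}$. The Riemann sum of $I(\phi)$ is
$\sum_jY_{t_j}\cdot\Delta_jW$. That of $I(\widehat\phi)$, composed with $R$, is
$\sum_jY_{t_{j+1}}\cdot\Delta_jW$. Their difference tends in probability to
$\sum_i\langle Y^i,W^i\rangle_T$. Along a subsequence all three convergences hold
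a.e., and $R$ preserves null sets. This gives \eqref{eq:fb}.

A bounded Borel field $\phi(t,x)$ is the a.e.\ limit of a bounded sequence of
fields $\phi_n\in\Cc_c^\infty((0,T)\times\Dd;\er^d)$. Since $X_t$ has a density,
$I(\phi_n)\to I(\phi)$ and $I(\widehat\phi_n)\to I(\widehat\phi)$ in $L^2(\PP)$. We
conclude again along a subsequence.
\end{proof}

\section{On the confined process with a given drift}\label{sec:drift}

In this section we replace $B[x;\rho(t)]$ in \eqref{eq:main} by a given
$\beta\in\Bb$, where $\Bb$ is the set of Borel fields $\beta(t,x)$ with
$|\beta|\le\|b\|_\infty$. We define
\[
Z_t^\beta=\exp\Big\{\frac1\sigma\int_0^t\beta(s,X_s)\cdot dW_s
-\frac1{2\sigma^2}\int_0^t|\beta(s,X_s)|^2ds\Big\},\qquad
\PP^\beta=Z_T^\beta\,\PP,
\]
and we write $\EE^\beta$ for the expectation under $\PP^\beta$ and $\rho^\beta(t)$
for the density of $\xi_t$ under $\PP^\beta$. These objects do not change when
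$\beta$ is modified on a Lebesgue null set.

All the moment bounds that we need are contained in the following one. For any real
$p$ and $q$, uniformly in $\beta\in\Bb$, $t\le T$ and $z=(x,u)$,
\begin{equation}\label{eq:moment}
\EE_z\Big[(Z_t^\beta)^p\sup_{s\le T}\omega(U_s)^q\Big]\le C\,\omega(u)^q .
\end{equation}
Indeed, $\EE_z[(Z_t^\beta)^{2p}]\le C$ because $\beta$ is bounded. Moreover
$\EE_z[\sup_s\omega(U_s)^{2q}]\le C\omega(u)^{2q}$, by Proposition
\ref{prop:reversal}-$(ii)$ and the elementary inequality
$\omega(u+v)^{\pm1}\le2^{\alpha/2}\omega(u)^{\pm1}\omega(v)$. The Cauchy--Schwarz
inequality then gives \eqref{eq:moment}.

\begin{lemma}\label{lem:girsanov}
The law of $\xi$ under $\PP^\beta$ is the unique solution in law of the equation
with drift $\beta$.
\end{lemma}

\begin{proof}
By Girsanov's theorem, $W^\beta_t=W_t-\sigma^{-1}\int_0^t\beta(s,X_s)\,ds$ is a
Brownian motion under $\PP^\beta$, so this law is a solution.

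Let $\QQ$ be any solution, with canonical process $(x,u)$ and Brownian motion $w$,
and put $\widetilde w_t=w_t+\sigma^{-1}\int_0^t\beta(s,x_s)\,ds$. Girsanov's
theorem gives an equivalent probability $\widetilde\QQ$ under which
$\chi=((x_0,u_0),\widetilde w)$ has law $\PP$. In particular $\chi\in\Omega_0$ a.s.
We claim that $(x,u)=\xi(\chi)$. Suppose that the two paths agree on $[0,\tau_k]$.
At time $\tau_k$, either the position is in $\Dd$ or the velocity points strictly
inward. As $u$ is right-continuous, $x$ stays in $\Dd$ just after $\tau_k$. The sum
in \eqref{eq:main} thus receives no new term, and the motion is free, until $x$
returns to the wall. This happens at $\tau_{k+1}$, where both velocities are
reflected. The claim follows by induction. Finally
$d\QQ/d\widetilde\QQ=Z_T^\beta(\chi)$, so $\chi$ has law $\PP^\beta$ under $\QQ$.
\end{proof}

\subsection{The Maxwellian bounds}

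\begin{proposition}\label{prop:maxwell}
There is a constant $C_0$ such that the functions
\[
\underline P(t,u)=C_0^{-1}\Big(\EE\big[\underline P_0^{1/2}(|u+\sigma W_t|)\big]\Big)^2,
\qquad
\overline P(t,u)=C_0\Big(\EE\big[\overline P_0^{2}(|u+\sigma W_t|)\big]\Big)^{1/2}
\]
satisfy $\underline P(t)\le\rho^\beta(t)\le\overline P(t)$ a.e.\ on $E$, for all
$\beta\in\Bb$ and $t\in[0,T]$. Moreover, for some constant $C_1$,
\begin{equation}\label{eq:mass}
C_1^{-1}\le\int_{\er^d}\underline P(t,u)\,du
\le\int_{\er^d}\overline P(t,u)\,du\le C_1,\qquad t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
We reverse time on $[0,t]$ and put $\widehat\beta(s,x)=\beta(t-s,x)$. Since $\beta$
does not depend on $u$, Lemma \ref{lem:fb} shows that the reversal exchanges
$Z_t^\beta$ and $Z_t^{\widehat\beta}$. Hence, for every Borel $g\ge0$,
\[
\EE^\beta[g(\xi_t)]=\int\rho_0(\xi_0)\,Z_t^\beta\,g(\xi_t)\,d\MM
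=\int\rho_0(\xi_t^*)\,Z_t^{\widehat\beta}\,g(\xi_0^*)\,d\MM .
\]
In other words, $\rho^\beta(t,z^*)=\EE_z[\rho_0(\xi_t^*)Z]$ with
$Z=Z_t^{\widehat\beta}$. The Cauchy--Schwarz inequality gives
\[
\frac{\big(\EE_z[\rho_0^{1/2}(\xi_t^*)]\big)^2}{\EE_z[Z^{-1}]}
\le\rho^\beta(t,z^*)\le
\big(\EE_z[\rho_0^2(\xi_t^*)]\ \EE_z[Z^2]\big)^{1/2}.
\]
The two bounds follow from \eqref{eq:moment}, the bounds on $\rho_0$ in \hyp, and
Proposition \ref{prop:reversal}-$(ii)$.

For \eqref{eq:mass}, the change of variable $v=u+\sigma W_t$ yields
\begin{align*}
\int_{\er^d}\omega(u)\overline P^2(t,u)\,du
&\le C\int_{\er^d}\omega(v)\overline P_0^2(|v|)\,dv<+\infty,\\
\int_{\{|u|\le2\}}\underline P^{1/2}(t,u)\,du
&\ge C_0^{-1/2}\,\PP(\sigma|W_T|\le1)\int_{\{|v|\le1\}}\underline P_0^{1/2}(|v|)\,dv>0 .
\end{align*}
We conclude in both cases by the Cauchy--Schwarz inequality, since $1/\omega$ is
integrable for $\alpha>d$.
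\end{proof}

\subsection{Regularity of the densities}

\begin{proposition}\label{prop:V1}
For every $\beta\in\Bb$, the function $\rho^\beta$ belongs to $V_1(\omega,Q_T)$.
\end{proposition}

\begin{proof}
We write $\|\cdot\|$ for the norm of $L^2(\MM)$, and we set
\[
H=\frac{d\PP^\beta}{d\MM}=\rho_0(\xi_0)Z_T^\beta,\qquad H_t=\sqrt{\omega(U_t)}\,H .
\]
By \eqref{eq:moment}, $\|\sup_tH_t\|^2\le C\int_E\omega\rho_0^2<+\infty$. Since the
speed $|U_t|$ is continuous, $t\mapsto H_t$ is continuous in $L^2(\MM)$.

\medskip\noindent
{\bf Step 1. Continuity in time.} By \eqref{eq:liouville}, $K_tG=G\circ\Theta_t$
defines a unitary operator on $L^2(\MM)$. If $G\in L^2(\MM)$ is continuous, then
$K_sG\to K_tG$ a.e.\ as $s\to t$, because $t$ is a.s.\ not a collision time. All
these functions have the same norm, so the convergence also holds in $L^2(\MM)$. By
density, $t\mapsto K_t$ is strongly continuous, and by unitarity so is
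$t\mapsto K_t^{-1}$. For $g\in\Cc_c(E)$, viewed as a function on $\Omega$,
\[
\int_Eg\sqrt\omega\,\rho^\beta(t)\,dz=\int(K_tg)\,H_t\,d\MM
=\int g\,K_t^{-1}H_t\,d\MM .
\]
Thus $\sqrt{\omega(u)}\,\rho^\beta(t,z)=\EE_z[K_t^{-1}H_t]$. Integration in $w$ is
a contraction from $L^2(\MM)$ to $L^2(E)$, and therefore
$\rho^\beta\in\Cc([0,T];L^2(\omega,E))$.

\medskip\noindent
{\bf Step 2. The velocity gradient.} Let $\phi\in\Cc_c^\infty(Q_T;\er^d)$. We use
in turn It\^o's isometry conditionally on $\xi_0$, the reversal on $[0,t]$, and
\eqref{eq:moment}:
\[
\bigg\|\frac{I(\phi)}{\sqrt{\omega(U_0)}}\bigg\|^2
=\int_0^T\!\!\int\frac{|\phi(t,\xi_t)|^2}{\omega(U_0)}\,d\MM\,dt
=\int_{Q_T}|\phi(t,z^*)|^2\,\EE_z\Big[\frac1{\omega(U_t)}\Big]dt\,dz
\le C\int_{Q_T}\frac{|\phi|^2}{\omega}.
\]
The same bound holds for $\widehat\phi$. We now integrate \eqref{eq:fb} against
$H\,d\MM$. Since $R$ preserves $\MM$ and $\omega(U_0)\circ R=\omega(U_T)$,
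\[
\sigma\bigg|\int_{Q_T}\rho^\beta\dv\phi\bigg|
\le\|H_T\|\,\bigg\|\frac{I(\widehat\phi)}{\sqrt{\omega(U_0)}}\bigg\|
+\|H_0\|\,\bigg\|\frac{I(\phi)}{\sqrt{\omega(U_0)}}\bigg\|
\le C\bigg(\int_{Q_T}\frac{|\phi|^2}{\omega}\bigg)^{1/2}.
\]
By the Riesz representation theorem, $|\nabla_u\rho^\beta|\in L^2(\omega,Q_T)$.
\end{proof}

\subsection{Construction of the trace}

\begin{proposition}\label{prop:trace}
For every $\beta\in\Bb$, there is a function $\gamma\ge0$ on $\Sigma_T$ such that
$\gamma\circ J=\gamma$ and such that \eqref{eq:green}, \eqref{eq:tracecond} and
\eqref{eq:noperm} hold with $\rho=\rho^\beta$ and $\gamma(\rho)=\gamma$.
\end{proposition}

\begin{proof}
We obtain $\gamma$ as the density, with respect to $\nu$, of the mean collision
measure
\[
\kappa(A)=\EE^\beta\big[\#\{k\ge1:(\tau_k,\xi_{\tau_k^-})\in A\}\big],\qquad
A\subset\Sigma_T^+ .
\]
Let $\delta(x)$ be the distance from $x$ to $\partial\Dd$. By (A2), we can choose
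$N\in\Cc^2(\overline\Dd;\er^d)$ equal to $-\nabla\delta$ near $\partial\Dd$, so
that $N=\nd$ on $\partial\Dd$.

\medskip\noindent
{\bf Step 1. A Green formula for $\kappa$.} For $f$ of class $\Cc^2$, It\^o's
formula reads
\begin{multline*}
\sum_{0<\tau_k\le t}(f-f\circ J)(\tau_k,\xi_{\tau_k^-})\\
=f(0,\xi_0)-f(t,\xi_t)+\int_0^t\Ll_\beta f(s,\xi_s)\,ds
+\sigma\int_0^t\nabla_uf(s,\xi_s)\cdot dW^\beta_s .
\end{multline*}
Take first $f=u\cdot N(x)$. Then $f-f\circ J=2(u\cdot\nd)$, the gradient
$\nabla_uf$ is bounded, and $|f|+|\Ll_\beta f|\le C(1+|u|^2)$. Moreover
$\EE^\beta[\sup_t|U_t|^2]<+\infty$, by \eqref{eq:moment} with $q=2/\alpha$ and the
second moment of $\mu_0$. Hence
\begin{equation}\label{eq:pressure}
\int_{\Sigma_T^+}(u\cdot\nd)\,d\kappa<+\infty .
\end{equation}
For $f\in\Cc_c^2([0,T]\times\overline E)$ we have
$|f-f\circ J|\le2\|\nabla_uf\|_\infty|u\cdot\nd|$. We may therefore take
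expectations:
\begin{equation}\label{eq:greenkappa}
\int_{\Sigma_T^+\cap\Sigma_t}(f-f\circ J)\,d\kappa
=\int_Ef(0)\rho_0-\int_Ef(t)\rho^\beta(t)+\int_{Q_t}\rho^\beta\,\Ll_\beta f .
\end{equation}

\medskip\noindent
{\bf Step 2. The Maxwellian bounds at the wall.} Let $f\ge0$ be smooth, with
compact support in
$\{(t,x,u)\in(0,T)\times\overline E:u\cdot N(x)>0\}$, and let
$\eta_\epsilon=\max(0,1-\delta/\epsilon)^3$. For small $\epsilon$, we apply
\eqref{eq:greenkappa} to $f\eta_\epsilon$. Since $f\circ J=0$ on $\Sigma_T^+$, and
since $\eta_\epsilon\to0$ boundedly in $\Dd$,
\[
\int_{\Sigma_T^+}f\,d\kappa
=\lim_{\epsilon\to0}\int_{Q_T}\rho^\beta f\,(u\cdot\nabla\eta_\epsilon).
\]
The vector $\nabla\eta_\epsilon$ is a nonnegative multiple of $N$, so
$f\,(u\cdot\nabla\eta_\epsilon)\ge0$ and we can bound $\rho^\beta$ by
$\underline P$ and $\overline P$ in this integral. If $P$ is either of these two
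functions, it does not depend on $x$, and the divergence theorem gives
\[
\int_{Q_T}Pf\,(u\cdot\nabla\eta_\epsilon)
=\int_{\Sigma_T^+}Pf\,d\nu-\int_{Q_T}P\,\eta_\epsilon\,(u\cdot\nabla_xf)
\ \xrightarrow[\epsilon\to0]{}\ \int_{\Sigma_T^+}Pf\,d\nu .
\]
As $f$ is arbitrary, $\underline P\,\nu\le\kappa\le\overline P\,\nu$ on
$\Sigma_T^+$.

\medskip\noindent
{\bf Step 3. Conclusion.} Let $\gamma=d\kappa/d\nu$ on $\Sigma_T^+$. We extend it
by $\gamma\circ J$ on $\Sigma_T^-$ and by $0$ on $\Sigma_T^0$. The functions
$\underline P$ and $\overline P$ are radial in $u$, so
$\underline P\le\gamma\le\overline P$ holds $\lambda$-a.e.\ on $\Sigma_T$. By
\eqref{eq:mass}, $C_1^{-1}\le\int\gamma\,du\le C_1$ for a.e.\ $(t,x)$. Together
with \eqref{eq:pressure}, this gives
\[
\int_{\Sigma_T}|u\cdot\nd|\,\gamma\,d\lambda
\le\int_{\Sigma_T}\big(1+(u\cdot\nd)^2\big)\gamma\,d\lambda
\le C+2\int_{\Sigma_T^+}(u\cdot\nd)\,d\kappa<+\infty,
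\]
and \eqref{eq:tracecond} is proved. Finally, $J$ preserves $\gamma$ and $du$, and
changes the sign of $u\cdot\nd$. This turns \eqref{eq:greenkappa} into
\eqref{eq:green}, and shows that the numerator in \eqref{eq:noperm} vanishes.
\end{proof}

\section{Well-posedness for the nonlinear model}\label{sec:nonlinear}

In this section we prove Theorem \ref{thm:main}. We identify fields that agree
a.e., so that $\Bb$ is a closed subset of $L^2((0,T)\times\Dd;\er^d)$, and we
define $\Phi:\Bb\to\Bb$ by
\[
\Phi(\beta)(t,x)=B[x;\rho^\beta(t)] .
\]

\begin{proposition}\label{prop:fixed}
The map $\Phi$ has exactly one fixed point.
\end{proposition}

\begin{proof}
Let $m^\beta(t,x)=\int\rho^\beta(t,x,u)\,du$ be the density of $X_t$ under
$\PP^\beta$, and let $p^\beta_{t,x}=\rho^\beta(t,x,\cdot)/m^\beta(t,x)$. Then
$\Phi(\beta)(t,x)=\int b\,p^\beta_{t,x}\,du$. For $\beta,\beta'\in\Bb$ we have
\[
\log\frac{Z_t^\beta}{Z_t^{\beta'}}
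=\frac1\sigma\int_0^t(\beta-\beta')(s,X_s)\cdot dW_s^\beta
+\frac1{2\sigma^2}\int_0^t|\beta-\beta'|^2(s,X_s)\,ds .
\]
The three entropy inequalities of (A3), applied in order, give
\begin{align*}
\int_\Dd|\Phi(\beta)-\Phi(\beta')|^2(t,x)\,m^\beta(t,x)\,dx
&\le2\|b\|_\infty^2\int_\Dd
\Ent\big(p^\beta_{t,x}\,\big|\,p^{\beta'}_{t,x}\big)\,m^\beta(t,x)\,dx\\
&\le2\|b\|_\infty^2\,\Ent\big(\rho^\beta(t)\,\big|\,\rho^{\beta'}(t)\big)\\
&\le2\|b\|_\infty^2\,\EE^\beta\Big[\log\frac{Z_t^\beta}{Z_t^{\beta'}}\Big]
=\frac{\|b\|_\infty^2}{\sigma^2}\int_0^t\!\!\int_\Dd|\beta-\beta'|^2\,m^\beta\,dx\,ds .
\end{align*}
By Proposition \ref{prop:maxwell}, $C_1^{-1}\le m^\beta\le C_1$. With
$L=1+C_1^2\|b\|_\infty^2/\sigma^2$, it follows that
\[
\|\Phi(\beta)(t)-\Phi(\beta')(t)\|^2_{L^2(\Dd)}
\le L\int_0^t\|\beta(s)-\beta'(s)\|^2_{L^2(\Dd)}\,ds .
\]
Thus $\Phi$ is a contraction of ratio $2^{-1/2}$ for the equivalent norm
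$\big(\int_0^Te^{-2Lt}\|\beta(t)\|_{L^2(\Dd)}^2\,dt\big)^{1/2}$, and Banach's fixed
point theorem applies.
\end{proof}

\subsection{Existence}

Let $\beta$ be the fixed point of $\Phi$. Then $\beta(t,x)=B[x;\rho^\beta(t)]$
a.e., and $X_t$ has a density for every $t$. By Lemma \ref{lem:girsanov}, the law
of $\xi$ under $\PP^\beta$ is therefore a solution in law to \eqref{eq:main}. By
Proposition \ref{prop:V1}, it belongs to $\Pi_\omega$ and its family of densities
lies in $V_1(\omega,Q_T)$. Proposition \ref{prop:trace} provides the trace and both
boundary conditions.

\subsection{Uniqueness}

Let $\QQ$ be any solution in law to \eqref{eq:main}, with densities $\rho$. The
field $\beta'(t,x)=B[x;\rho(t)]$ belongs to $\Bb$, and $\QQ$ solves the equation
with the given drift $\beta'$. By Lemma \ref{lem:girsanov}, $\QQ$ is the law of
$\xi$ under $\PP^{\beta'}$. Hence $\rho=\rho^{\beta'}$, which gives
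$\Phi(\beta')=\beta'$. By Proposition \ref{prop:fixed}, $\beta'=\beta$, and $\QQ$
is the solution constructed above. Theorem \ref{thm:main} is proved. \qed

\appendix
\section{Appendix: classical results used in the proof}

\paragraph{(A1) Area formula} (\cite[Section 3.3]{EG}, applied in charts). Let
$\mathcal M$ be a $d$-dimensional $\Cc^1$ submanifold of a Euclidean space, and let
$\Lambda:\mathcal M\to\er^d$ be of class $\Cc^1$. For every Borel set
$A\subset\mathcal M$,
\[
\int_A|\det D\Lambda|\,d\mathrm{vol}_{\mathcal M}
=\int_{\er^d}\#\big(A\cap\Lambda^{-1}(a)\big)\,da .
\]

\paragraph{(A2) Distance to the boundary} (\cite[Lemma 14.16]{GT}). If $\Dd$ is
bounded with a $\Cc^k$ boundary, $k\ge2$, then the distance $\delta$ to
$\partial\Dd$ is $\Cc^k$ on a neighborhood of $\partial\Dd$ in $\overline\Dd$, and
$\nabla\delta=-\nd$ on $\partial\Dd$.

\paragraph{(A3) Relative entropy} (see \cite{PW}). For probabilities
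$\mu\ll\mu'$, identified with their densities when they have some, let
$\Ent(\mu\,|\,\mu')=\int\log(d\mu/d\mu')\,d\mu$.
\begin{itemize}
\item Pinsker's inequality: $\|p-p'\|_{L^1}^2\le2\Ent(p\,|\,p')$ for probability
densities $p$ and $p'$.
\item Chain rule: if $\rho(x,u)=m(x)p_x(u)$ and $\rho'(x,u)=m'(x)p'_x(u)$ are
factored into marginal and conditional densities, then
$\int\Ent(p_x\,|\,p'_x)\,m(x)\,dx\le\Ent(\rho\,|\,\rho')$.
\item Data processing: $\Ent(\mu\,|\,\mu')$ does not increase when $\mu$ and $\mu'$
are replaced by their images under the same measurable map.
\end{itemize}

\end{document}
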